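# Uniquely D-colourable digraphs of large girth: polynomial order and sharp exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harutyunyan, Kayll, Mohar and Rafferty proved that for every core $D$ there are uniquely $D$-colourable digraphs of arbitrarily large girth $g$. Their proof, and that of the generalization by Kayll and Parsa, is probabilistic and needs exponentially many vertices in $g$. We give explicit constructions of polynomial order. The minimum order is $\Theta(g^{\omega})$, where $\omega$ is the size of a largest bidirected clique of $D$, whenever $\omega\le2$ or every vertex lies in such a clique. The lower bounds come from a new colouring theorem: a digraph of girth at least $g$ with at most $c_kg^k$ vertices can be partitioned into $k$ acyclic sets. This removes the logarithmic factors from a theorem of Keevash, Li, Mohar and Reed and proves a conjecture of Mohar.

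## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. Digons (2-cycles) are allowed. Paths, walks and cycles are directed, and as in [3, 4, 5] the *girth* is the length of a shortest directed cycle. A *clique* is a set of vertices any two of which form a digon. We write $\omega(D)$ for the largest size of a clique in $D$, and $K_k$ for the complete digraph on $k$ vertices.

A *dicolouring* is a vertex colouring with no monochromatic cycle. A *$C$-colouring* of $G$, or acyclic homomorphism, is a dicolouring $\varphi:V(G)\to V(C)$ such that every arc $xy$ satisfies $\varphi(x)=\varphi(y)$ or $\varphi(x)\varphi(y)\in E(C)$. Such maps compose. The digraphs called $C$ and $D$ are always nonempty.

A digraph is *uniquely $D$-colourable* if it has a surjective $D$-colouring and any two of its $D$-colourings differ by an automorphism of $D$. A digraph $D$ is a *core* if every $D$-colouring of $D$ is an automorphism. A digraph $C$ is *$D$-pointed* if no two $C$-colourings of $D$ differ at exactly one vertex. Every core $D$ is $D$-pointed.

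We study two quantities.

- For a core $D$, let $u(D,g)$ be the least order of a uniquely $D$-colourable digraph of girth at least $g$.
- If $D$ is not $C$-colourable, let $n(D,C,g)$ be the least order of a digraph of girth at least $g$ that is $D$-colourable but not $C$-colourable.

### Previous results

The main theorems of Harutyunyan, Kayll, Mohar and Rafferty [3] say that $u(D,g)$ and $n(D,C,g)$ are finite. Kayll and Parsa [4] proved a common generalization, namely Theorem 1 below without explicitness and without the bound on the order. Both proofs use random digraphs with parts of size $n$, and need $n^\varepsilon$ to be large for some $\varepsilon<1/(4g)$. The resulting orders are therefore at least exponential in $g$. Severino [7] gave an explicit construction of uniquely $K_k$-colourable digraphs of large girth.

Polynomial bounds were known for ordinary dicolouring. Let $G(k,n)$ be the largest girth of an $n$-vertex digraph that is not $K_k$-colourable. Keevash, Li, Mohar and Reed [5] proved, for $k\ge2$ and $n\ge 3$, that
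$$\lfloor n^{1/k}\rfloor\le G(k,n)\le(3\log_2n\,\log_2\log_2n)^{1-1/k}\,n^{1/k}.$$
See [2] for a related construction. Mohar conjectured that $G(2,n)=O(\sqrt n)$; see [5, §1]. To my knowledge, these are the best previous results.

### New results

Throughout, $g\ge2$. Asymptotic notation refers to $g\to\infty$, with $C$ and $D$ fixed.

**Theorem 1.** Let $D$ have $k$ vertices, and let $m\ge1$. There is an explicit digraph $D^*$ of girth at least $g$ and order at most $A_k\,m\,g^k$, where $A_k$ depends only on $k$, with a surjective $D$-colouring $\psi$ such that for every digraph $C$ with at most $m$ vertices:

1. $D^*$ is $C$-colourable if and only if $D$ is;
2. if $C$ is $D$-pointed, every $C$-colouring of $D^*$ equals $f\circ\psi$ for a unique $C$-colouring $f$ of $D$.

For every $k\ge2$, the exponent $k$ is best possible.

**Theorem 2.** Let $D$ be a core with $k\ge2$ vertices, and let $\omega=\omega(D)$. Then
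$$u(D,g)=\Omega(g^\omega)\qquad\text{and}\qquad u(D,g)=O\big(g^{\max(k-1,\omega)}\big).$$
If $\omega\le2$, or if every vertex of $D$ lies in a clique of size $\omega$, then $u(D,g)=\Theta(g^\omega)$.

This determines the order of growth for every vertex-transitive core. In particular $u(K_k,g)=\Theta(g^k)$ for $k\ge2$.

It also covers circular colourings. Let $p>d\ge1$ be coprime, and let $C(p,d)$ be the digraph on $\mathbb Z_p$ with arcs $ij$ for $j-i\in\{d,\dots,p-1\}$. It is vertex-transitive, has clique number $\lfloor p/d\rfloor$, and is a core [3, Proposition 4.3]. So the smallest uniquely circularly $p/d$-colourable digraph of girth at least $g$ has order $\Theta(g^{\lfloor p/d\rfloor})$.

**Theorem 3.** Suppose that $D$ has $k$ vertices and is not $C$-colourable, and let $\omega=\omega(C)$. Then
$$n(D,C,g)=\Omega(g^\omega)\qquad\text{and}\qquad n(D,C,g)=O(g^{k-1}).$$
If $\omega\le2$, or if every vertex of $D$ lies in a clique of size $\omega$, then $n(D,C,g)=\Theta(g^\omega)$.

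All the lower bounds follow from a list colouring theorem.

**Theorem 4.** For every $k\ge1$ there is $c_k>0$ with the following property. Let $G$ have girth at least $g$, and let lists $L(v)\subseteq\{1,\dots,k\}$ satisfy
$$\sum_{v\in V(G)}g^{-|L(v)|}\le c_k.$$
Then $G$ has a dicolouring in which each vertex $v$ gets a colour from $L(v)$.

Taking all lists full gives $G(k,n)\le(n/c_k)^{1/k}$. With the lower bound of [5], this yields
$$G(k,n)=\Theta(n^{1/k})\quad\text{as }n\to\infty,\text{ for every fixed }k\ge2.$$
The case $k=2$ proves Mohar's conjecture.

The proofs of Theorems 1–4 are self-contained, but they use some known ideas. Cutting a digraph along distance layers is as in Seymour [8], and geometrically distributed radii come from low-diameter decompositions [1, 6]. Iterated substitution into a directed cycle appears in [2, 5]. Lemma 8 extends a two-colour gadget of Feder, Hell and Subi [2].

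## 2. Proof of Theorem 4

We delete colours from lists until, for each colour, the vertices whose lists contain it induce an acyclic digraph. To ensure that no list becomes empty, we control a weighted count of close pairs of vertices.

Let $V$ be a finite set with positive weights $w$, and write $w(X)=\sum_{x\in X}w(x)$. Let $H$ be a digraph with $V(H)\subseteq V$, and let $s$ be a positive integer. Write $x\to_sy$ if $x$ and $y$ lie in the same strong component of $H$ and there is a walk from $x$ to $y$ of length between $1$ and $s$. Put
$$d_s^+(x)=\sum_{y:\,x\to_sy}w(y),\qquad d_s^-(y)=\sum_{x:\,x\to_sy}w(x),\qquad \Pi_s(H,w)=\sum_{x\to_sy}w(x)w(y).$$
None of these quantities increases when vertices are deleted from $H$.

**Lemma 5.** Let $r$ be a positive integer and $\theta>0$. Suppose that $H$ has girth greater than $6r$, that $w(V)\le W$, and that $\Pi_r(H,w)>2\theta W$. Then, possibly after reversing all arcs, there are a strong component $K$ and a set $S\subseteq K$ with $w(S)>\theta$ such that $A=\{z\in K:\operatorname{dist}(S,z)\le r\}$ satisfies
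$$w(A)\le d^-_{3r}(z)\quad\text{for every }z\in A,\tag{1}$$
$$w(A)^2\le\Pi_{3r}(H[K],w)\le w(K)^2/2.\tag{2}$$

*Proof.* Every pair $x\to_ry$ satisfies $d^+_{2r}(x)\le d^-_{2r}(y)$ or $d^+_{2r}(x)\ge d^-_{2r}(y)$. Reversing all arcs exchanges these two conditions. So we may assume that the pairs satisfying the first contribute more than $\theta W$ to $\Pi_r(H,w)$. Then for some $x$, the set
$$S=\{y:\ x\to_ry,\ \ d^+_{2r}(x)\le d^-_{2r}(y)\}$$
has weight greater than $\theta$. Let $K$ be the strong component of $x$.

Every $z\in A$ satisfies $x\to_{2r}z$. Given $z\in A$, choose $y\in S$ with $\operatorname{dist}(y,z)\le r$. Then
$$w(A)\le d^+_{2r}(x)\le d^-_{2r}(y)\le d^-_{3r}(z),$$
which is (1). Multiplying by $w(z)$ and summing over $A$ gives the first inequality of (2). The second holds because, by the girth assumption, $x'\to_{3r}y'$ and $y'\to_{3r}x'$ never both hold, even when $x'=y'$. ∎

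The next lemma makes $\Pi_r(H,w)$ small by deleting a set $F$. At the same time it keeps another quadratic form under control, although the weights on $F$ are increased.

**Lemma 6.** Let $r,\ell$ be positive integers, let $W,\theta,a,M>0$, and let $0<q\le1$. Assume that
$$W/\theta\le2^\ell,\qquad qr\ge\max(16\ell^2,4M).$$
Let $H$ have girth greater than $6r$, and let $Q(w)=\sum_{x,y\in V}\kappa(x,y)w(x)w(y)$ with fixed coefficients $0\le\kappa(x,y)\le M$. Suppose that
$$w(V)\le W,\qquad \Pi_{3r}(H,w)\le a,\qquad Q(w)\le a.$$
Then there is $F\subseteq V(H)$ such that the weights $w'$, equal to $w/q$ on $F$ and to $w$ elsewhere, satisfy:

- (a) $\Pi_r(H-F,w')\le2\theta W$;
- (b) $w'(V)\le8w(V)$;
- (c) $Q(w')\le24a$;
- (d) $w'(v)\le\sqrt a$ for every $v\in F$.

*Proof.* Put $p=8\ell/r\le1/2$. Start with $F=\varnothing$ and keep $w$ fixed. While $\Pi_r(H-F,w)>2\theta W$, perform the following step.

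Apply Lemma 5 to $H-F$ to obtain $K,S,A$. During this step, use the direction of arcs supplied by that lemma. For $1\le i\le r$, let $Z_i=\{z\in K:\operatorname{dist}(S,z)=i\}$. Call $Z_i$ *light* if $w(Z_i)\le2w(A)/r$. At least $r/2$ of these layers are light. Go through the light layers in increasing order, tossing for each an independent coin with success probability $p$. At the first success, add that layer to $F$ and end the step. If there is no success, the process *fails* and stops.

*Counting steps.* A vertex $z\in A$ is *involved* in the step if the step fails, or if it selects $Z_i$ and $\operatorname{dist}(S,z)\le i$. Every arc of $K$ leaving $S\cup Z_1\cup\dots\cup Z_{i-1}$ ends in $Z_i$. Hence, after a successful step, each involved vertex is either in $F$ or in a strong component contained in $A$. By (2), that component has weight at most $w(K)/\sqrt2$.

Consequently, when a vertex is involved for the $h$-th time, its component has weight at most $2^{-(h-1)/2}W$. This weight also exceeds $\theta$. So each vertex is involved at most $2\ell$ times.

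Each step involves all of $S$, so there are at most $2\ell W/\theta\le2\ell\,2^\ell$ steps. The probability of failure is therefore at most
$$2\ell\,2^\ell(1-p)^{r/2}\le2\ell\,2^\ell e^{-4\ell}<1/4.$$

*Probability of deletion.* Whenever a coin is tossed for a layer containing $z$, the vertex $z$ is involved in that step. Thus at most $2\ell$ such coins are ever tossed. Conditional on any history, the probability that $z$ is subsequently added to $F$ is at most
$$\beta:=2\ell p=16\ell^2/r\le q.$$
It follows that $\mathbb E\,w'(V)\le2w(V)$. It also follows that two given vertices are both added to $F$, in different steps, with probability at most $2\beta^2$.

*Pairs deleted in the same step.* Let $\Delta(z)=d^+_{3r}(z)+d^-_{3r}(z)$, computed in the original $H$. Then $\sum_zw(z)\Delta(z)\le2a$. By lightness and (1), each selected layer $Z$ satisfies
$$w(Z)^2\le\frac2r\sum_{z\in Z}w(z)\Delta(z).$$
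The selected layers are disjoint, so summing over them gives $\mathbb E\sum_Zw(Z)^2\le4\beta a/r$.

Now expand $Q(w')$ using $w'\le w(1+\mathbf 1_F/q)$. This gives
$$\mathbb E\,Q(w')\le\Big(1+\frac{2\beta}q+\frac{2\beta^2}{q^2}\Big)Q(w)+\frac M{q^2}\cdot\frac{4\beta a}r\le5a+\frac{4M}{qr}\,a\le6a.$$

By Markov's inequality, each of (b) and (c) is violated with probability at most $1/4$. So some outcome satisfies both and does not fail. For this outcome (a) holds, because $w'=w$ outside $F$. Finally, if $v$ lies in a selected layer $Z$, then (2) gives $w'(v)\le w(Z)/q\le2w(A)/(qr)\le\sqrt a$. ∎

**Proof of Theorem 4.** For integers $t\ge0$, put
$$\varepsilon=25^{-k},\qquad N=900^k,\qquad W_t=48^{kt},\qquad \ell_t=\big\lceil\log_2(2NW_{t+1}^2/\varepsilon)\big\rceil.$$
Since $\ell_t$ grows linearly in $t$, there is $\Lambda=\Lambda(k)$ such that
$$2^t\Lambda\ge\max(16\ell_t^2,\,4kN)\quad\text{for all }t\ge0.$$
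Set $c_k=\varepsilon/\big(k(18\Lambda)^k\big)$.

Let $V=V(G)$, which we may assume nonempty. The hypothesis implies that all lists are nonempty. It also implies $g^{-k}\le c_k$, so $g\ge18\Lambda$. Let $r_0$ be the largest power of $3$ with $6r_0<g$, and put
$$r_t=r_0/3^t,\qquad q_t=6^t\Lambda/r_0.$$
Then $q_0\le18\Lambda/g\le1$ and $q_tr_t=2^t\Lambda$.

We shrink the lists in rounds. For the current lists, let $H_j$ be the subdigraph of $G$ induced by $\{v:j\in L(v)\}$. At the start of round $t$ we require that all lists are nonempty and that the weights $w(v)=q_t^{|L(v)|}$ satisfy
$$w(V)\le W_t,\qquad\sum_{j=1}^k\Pi_{3r_t}(H_j,w)\le\varepsilon.\tag{3}$$
For $t=0$ we have $w(V)\le(18\Lambda)^kc_k=\varepsilon/k$. The sum in (3) is at most $kw(V)^2$, so (3) holds.

Suppose that (3) holds and $q_t\le1$. Write $q=q_t$ and $r=r_t$. Since $r\ge qr\ge1$ and $r$ is a power of $3$, it is an integer. We process the colours $1,\dots,k$ in turn. After colour $j$ we shall have nonempty lists, $w(V)\le8^jW_t$, and
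$$\Psi_j:=N\sum_{i\le j}\Pi_r(H_i,w)+\sum_{i>j}\Pi_{3r}(H_i,w)\le25^j\varepsilon.\tag{4}$$
For $j=0$ these conditions hold by (3).

To process colour $j$, let $Q$ be the quadratic form $\Psi_{j-1}$ with the term for $H_j$ omitted. Its coefficients are at most $kN$. Apply Lemma 6 to $H_j$ with
$$a=25^{j-1}\varepsilon,\quad M=kN,\quad W=W_{t+1},\quad\theta=\frac{\varepsilon}{2NW},\quad\ell=\ell_t.$$
Delete colour $j$ from the lists of the vertices in $F$. This replaces $H_j$ by $H_j-F$ and $w$ by $w'$, and leaves the other $H_i$ unchanged.

A vertex with an empty list would have weight $1$. This is excluded by (d), since $a<1$. Part (b) gives the required bound on $w(V)$. Parts (a) and (c) give $\Psi_j\le\varepsilon+24a\le25a$, which is (4).

After all $k$ colours have been processed,
$$w(V)\le8^kW_t,\qquad\sum_j\Pi_r(H_j,w)\le25^k\varepsilon/N=36^{-k}\varepsilon.$$
Replacing $q_t$ by $q_{t+1}$ multiplies each weight by at most $6^k$. Since $r=3r_{t+1}$, we obtain (3) for $t+1$.

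Stop at the first $t$ with $q_t>1$. Then $t\ge1$, and $3r_t=r_{t-1}$ is a positive integer. All weights now exceed $1$, so an arc on a cycle of any $H_j$ would contribute more than $1$ to the sum in (3). Hence every $H_j$ is acyclic, and any choice of colours from the remaining lists is a dicolouring. ∎

## 3. Building blocks for the constructions

Fix a digraph $D$ with $k$ vertices. In this section, implied constants depend only on $k$.

**$D$-digraphs.** A *$D$-digraph* is a digraph $G$ with a specified surjective $D$-colouring $\psi$. A vertex $x$ lies *over* $\psi(x)$, and the sets $\psi^{-1}(u)$ are the *fibres*.

To *join* $X$ to $Y$ is to add all arcs $xy$ with $x\in X$, $y\in Y$ and $\psi(x)\psi(y)\in E(D)$. This adds no arc inside a fibre, so $\psi$ remains a $D$-colouring. To *fully join* $X$ to $Y$ is to add also the arcs $xy$ with $\psi(x)=\psi(y)$.

The *ring* $R(G)$ consists of disjoint copies $G_i$ of $G$, for $i\in\mathbb Z_g$, with each $G_i$ joined to $G_{i+1}$. A cycle of $R(G)$ either lies in one copy or has length at least $g$.

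**Selections.** Given a dicolouring $\varphi$ of a $D$-digraph, the *palette* of $u\in V(D)$ is $\Phi_u=\varphi(\psi^{-1}(u))$. A *selection* is a map $f$ with $f(u)\in\Phi_u$ for all $u$. It is *good* if it is a dicolouring of $D$. We use the same terms for maps defined on a subset $I\subseteq V(D)$, with $D[I]$ in place of $D$.

**Frames.** A *frame* $U$ consists of one path $P_u$ of length $g$ over each $u\in V(D)$, with the set $t(U)$ of last vertices joined to the set $s(U)$ of first vertices. To *attach* a set $X$ to $U$ is to join $t(U)$ to $X$ and $X$ to $s(U)$. A frame is *pure* under $\varphi$ if each of its paths is monochromatic.

> **(F1)** Suppose that $U$ is pure under a dicolouring $\varphi$, and let $f(u)$ be the colour of $P_u$. Then $f$ is a good selection. If a vertex $x$ over $v$ is attached to $U$, changing $f(v)$ to $\varphi(x)$ gives another good selection. If $\varphi$ is a $C$-colouring, both selections are $C$-colourings of $D$.

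To see this, represent each vertex $u$ of $D$ by $P_u$, using $x$ in place of $P_v$ for the second selection. Each arc of $D$ then lifts to an arc whose ends have the corresponding colours. A monochromatic cycle of $D$ would lift to a monochromatic cycle.

A family $\mathcal U$ of disjoint frames in $G$ is *spaced* if $G^+$ has girth at least $g$. Here $G^+$ is obtained from $G$ by adding, for every $U\in\mathcal U$, **all** arcs from $t(U)$ to $s(U)$. A frame on its own is spaced. The copies of a spaced family of $G$ together form a spaced family in $R(G)$.

> **(F2)** Attaching a new, disjoint digraph $X$ of girth at least $g$ to a member $U$ of a spaced family leaves the family spaced.

Indeed, in a cycle not contained in $X$, each excursion through $X$ runs from $t(U)$ to $s(U)$. It can be replaced by a single arc of $G^+$.

### Forcing a good selection

**Lemma 7.** There are $D$-digraphs of girth at least $g$ as follows.

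- (a) One of order $kg^{k-1}$, in which every dicolouring has a good selection.
- (b) For $j\in\{1,2\}$, one of order $O(g^j)$, in which every dicolouring with all palettes of size at most $j$ has a good selection.

*Proof.* (a) Let $B_0$ have one vertex over each vertex of $D$ and no arcs. Put $B_{h+1}=R(B_h)$. We show by induction on $h$ that every dicolouring of $B_h$ has a good selection on each $I\subseteq V(D)$ with $|I|\le h+1$. Then $B_{k-1}$ is as required.

The claim is trivial if $|I|\le1$. Otherwise $h\ge1$. Since colour classes are acyclic, some vertex $x$ over $I$ has no in-neighbour over $I$ of its own colour. Say $x$ lies over $v$, in copy $i+1$ of $B_{h-1}$. By induction, copy $i$ has a good selection on $I\setminus\{v\}$. By the choice of $x$, this selection gives no in-neighbour of $v$ the colour $\varphi(x)$. So it remains good when $v$ receives that colour.

(b) For $j=1$, take a single frame and use (F1).

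For $j=2$, let $Y_0$ be a frame. To form $Y_{h+1}$, take copies $X_1,\dots,X_k$ of $Y_h$, called its *children*. Join $X_i$ to $X_{i+1}$ for $i<k$, and attach all the children to a new frame. By (F2), $Y=Y_{k+1}$ has girth at least $g$. It has $O(g)$ vertices. We show that $R(Y)$ is as required.

Fix a dicolouring of $R(Y)$ with palettes of size at most $2$. Each copy of some $Y_h$ in the construction has its own palettes. Call it a *stable block* if $h\ge1$ and each of its children has the same palettes as it does. The sum of the palette sizes always lies between $k$ and $2k$, and an unstable copy with $h\ge1$ has a child with a smaller sum. Hence each of the $g$ copies of $Y$ contains a stable block. Fix one in each.

> $(*)$ In a selection from a stable block, no monochromatic cycle of $D$ passes through a vertex $u$ whose palette in that block is a singleton.

Suppose that $uv_1\dots v_b$ were such a cycle, of colour $c$. Choose a vertex $x_i$ of colour $c$ over $v_i$ in the child $X_i$. The path $P_u$ in the block's new frame has colour $c$. Together with $x_1,\dots,x_b$ it forms a monochromatic cycle. This proves $(*)$.

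We now find a good selection on each $I\subseteq V(D)$ from the palettes of $R(Y)$, by induction on $|I|$.

Suppose first that in all $g$ chosen blocks, every $u\in I$ has a palette of size $2$. These palettes then equal those of $R(Y)$. Any selection on $I$ is good, because a monochromatic cycle of $D[I]$, traversed $g$ times, would lift to a monochromatic closed walk around the ring.

Otherwise, in some chosen block, the set $J$ of vertices of $I$ with singleton palettes is nonempty. Take a good selection on $I\setminus J$ by induction. It is also a selection from this block, whose palettes on $I\setminus J$ equal those of $R(Y)$. Extend it using the singleton palettes on $J$. By $(*)$, the extension is good. ∎

### Forcing a pure frame

**Lemma 8.** Let $\omega\ge1$, and let $\mathcal K$ be a family of nonempty cliques of $D$, each of size at most $\omega$. There is a $D$-digraph of order $O(g^\omega)$ with a spaced frame $U$ such that the following holds for every dicolouring. If $K\in\mathcal K$ and $\big|\bigcup_{u\in K}\Phi_u\big|\le|K|$, then $P_u$ is monochromatic for every $u\in K$.

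*Proof.* Start with a frame $U$. For each $K\in\mathcal K$ and $u\in K$, add a *wire* consisting of $g$ copies $X_1,\dots,X_g$ of the digraph that Lemma 7(a) gives for $D[K]$. Fully join $P_u$ to $X_1$, each $X_i$ to $X_{i+1}$, and $X_g$ to every $P_v$ with $v\in K\setminus\{u\}$. Since $K$ is a clique, these full joins contain all arcs in the stated directions. The wire has $|K|g^{|K|}$ vertices.

A cycle that lies neither in $U$ nor in a single $X_i$ must traverse an entire wire. Such a cycle has length at least $g$ and meets two different fibres. This remains true after adding all arcs from $t(U)$ to $s(U)$. So we have a $D$-digraph in which $U$ is spaced.

Suppose that at most $|K|$ colours occur over $K$. A good selection on a clique is injective. Hence each $X_i$ in each wire for $K$ contains all these colours. If $x\in P_u$ and $y\in P_v$ had the same colour, for distinct $u,v\in K$, the wires for $(K,u)$ and $(K,v)$ would give a monochromatic cycle through $x$ and $y$. So the $|K|$ paths use pairwise disjoint sets of colours, and each uses exactly one. ∎

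Call a dicolouring of a $D$-digraph *rigid* if no two of its good selections differ at exactly one vertex.

**Lemma 9.** Let $k\ge2$. There is a $D$-digraph of order $O(g^k)$ with a nonempty spaced family of $O(g^{k-2})$ frames such that every rigid dicolouring makes one of these frames pure.

*Proof.* We use induction on $k$.

Let $k=2$ and $V(D)=\{u,v\}$. If $D$ is acyclic, take a single frame. Every selection is good, so rigidity forces both palettes to be singletons.

If $D$ is a digon, use Lemma 8 with $\mathcal K=\{V(D)\}$. It suffices to show that rigidity implies $|\Phi_u\cup\Phi_v|\le2$. Suppose not, and assume $|\Phi_u|\ge|\Phi_v|$. There is $b\in\Phi_v$ with $|\Phi_u\setminus\{b\}|\ge2$: take any $b$ if $|\Phi_u|\ge3$, and otherwise take $b\notin\Phi_u$. This gives two good selections that differ only at $u$, a contradiction.

Now let $k\ge3$. For each $v\in V(D)$, let $G_v$ be the $(D-v)$-digraph given by induction. For each frame $U$ in its family, add a new path $P_v$ of length $g$ over $v$, and attach all its vertices to $U$ using the arcs of $D$. Then $U\cup P_v$ is a frame for $D$.

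The enlarged frames form a spaced family, by the argument for (F2). In the augmented digraph, the only cycle within a new path $P_v$ has length $g+1$, and every excursion through $P_v$ runs from $t(U)$ to $s(U)$.

Let $Y$ be the disjoint union of the $k$ enlarged digraphs. Take $R(Y)$, with all copies of the enlarged frames. This family is spaced. It has $O(g^{k-2})$ members, and $R(Y)$ has $O(g^k)$ vertices.

Let $\varphi$ be a rigid dicolouring of $R(Y)$. Choose a vertex $x$ with no in-neighbour of its own colour. Say $x$ lies over $v$, in copy $i+1$ of $Y$, and consider $G_v$ in copy $i$. As in Lemma 7(a), every good selection for $D-v$ from this $G_v$ extends to a good selection for $D$ by giving $v$ the colour $\varphi(x)$. So $\varphi$ is rigid on this $G_v$. By induction, one of its frames $U$ is pure.

Let $y$ be any vertex of the path $P_v$ attached to $U$. The colours of the paths of $U$, together with $\varphi(y)$, form a good selection for $D$, since a monochromatic cycle would lift as in (F1). By rigidity, $\varphi(y)$ does not depend on $y$. So $U\cup P_v$ is pure. ∎

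### From one pure frame to the whole digraph

**Lemma 10.** Let $G$ be a $D$-digraph with a spaced family $\mathcal U$. By adding $O(|\mathcal U|g^2)$ vertices, we can extend $G$ to a $D$-digraph $G'$ of girth at least $g$ with the following property. If $C$ is $D$-pointed and a $C$-colouring $\varphi$ of $G'$ makes some member of $\mathcal U$ pure, then $\varphi=f\circ\psi$ for a $C$-colouring $f$ of $D$.

If $D$ is a core without digons and the property is required only for $C=D$, then $O(|\mathcal U|g)$ new vertices suffice.

*Proof.* For each $U_0\in\mathcal U$, add a *chain* of new frames $U_1,\dots,U_g$. Attach all vertices of $U_{i+1}$ to $U_i$ for $0\le i<g$. Attach all of $V(G)$ to $U_g$.

*Colourings.* Suppose that $U_0$ is pure, with colours $f$. By (F1), $f$ is a $C$-colouring of $D$. By (F1) and pointedness, every vertex $x$ attached to $U_0$ has colour $f(\psi(x))$. Repeating this along the chain shows that $\varphi=f\circ\psi$ on $U_1,\dots,U_g$, and then on $G$. Every member of $\mathcal U$ is now pure with colours $f$, so the same holds on all the other chains.

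*Girth.* Each attachment to a frame $U_i$ created arcs leaving $t(U_i)$, which we call *up arcs*, and arcs entering $s(U_i)$, which we call *down arcs*. Suppose that $Z$ is a cycle of length less than $g$.

Inside a new frame $U_i$, every path from $s(U_i)$ to $t(U_i)$ has length at least $g$. So $Z$ cannot enter a new frame by a down arc and then leave it by an up arc. Also, $Z$ does not lie in a single new frame. It follows that $Z$ does not lie within a chain, as one sees by considering the frame of least index that it meets. Thus $Z$ meets $G$.

Consider an excursion of $Z$ from $G$ into a chain and back. All its up arcs precede all its down arcs. If only one of the two kinds occurred, the excursion would visit all $g$ frames of the chain, which is impossible. So it begins with an up arc from $t(U_0)$ and ends with a down arc into $s(U_0)$. Replacing each excursion by a single arc gives a cycle of length less than $g$ in $G^+$, a contradiction.

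*Cores without digons.* Delete the internal vertices of all paths in the new frames. Each chain now has $2kg$ vertices. If $U_0$ is pure, its colours $f$ form an automorphism of $D$.

Suppose that $\varphi=f\circ\psi$ on $s(U_i)\cup t(U_i)$, and let $x$ over $v$ be attached to $U_i$. Changing $f(v)$ to $\varphi(x)$ gives a map satisfying the arc condition for a $D$-colouring. Its colour classes have at most two vertices, so they are acyclic. This map is therefore an automorphism, which forces $\varphi(x)=f(v)$. The colouring propagates as before. ∎

### Making selections respect arcs

Call a $C$-colouring of a $D$-digraph *coherent* if, whenever $u=v$ or $uv\in E(D)$, all $a\in\Phi_u$ and $b\in\Phi_v$ satisfy $a=b$ or $ab\in E(C)$. The following is immediate.

> **(F3)** Under a coherent $C$-colouring, every good selection is a $C$-colouring of $D$. For every clique $K$ of $D$, the set $\bigcup_{u\in K}\Phi_u$ is a clique of $C$. In particular, every palette has size at most $\omega(C)$.

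Let $T_m(G)$ consist of $km+1$ linearly ordered copies of $G$, each fully joined to every later copy. The new arcs lie on no cycle. So $T_m(G)$ is a $D$-digraph with the same girth as $G$, and the copies of a spaced family together form a spaced family.

**Lemma 11.** If $C$ has at most $m$ vertices, every $C$-colouring of $T_m(G)$ is coherent on one of the copies of $G$.

*Proof.* For each pair $(u,a)\in V(D)\times V(C)$, mark the first copy, if any, in which colour $a$ occurs over $u$. Some copy is unmarked. Let $\Phi$ denote its palettes.

Let $a\in\Phi_u$ and $b\in\Phi_v$, where $u=v$ or $uv\in E(D)$. An earlier copy contains a vertex of colour $a$ over $u$. That vertex has an arc to a vertex of colour $b$ over $v$ in the unmarked copy. Hence $a=b$ or $ab\in E(C)$. ∎

## 4. Proofs of Theorems 1–3

**Proof of Theorem 3.** By Theorem 4, a digraph of girth at least $g$ with at most $c_\omega g^\omega$ vertices is $K_\omega$-colourable, and hence $C$-colourable. This gives the lower bound.

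For the upper bounds, choose $G$ as follows.

- In general, use Lemma 7(a). The order is $kg^{k-1}$.
- If $\omega\le2$, use Lemma 7(b) with $j=\omega$. The order is $O(g^\omega)$.
- If the cliques of size $\omega$ cover $V(D)$, use Lemma 8 for these cliques. The order is $O(g^\omega)$.

In each case, a coherent $C$-colouring of $G$ would have a good selection. In the second case this uses (F3) to bound the palettes. In the third case (F3) and Lemma 8 make the frame pure, and (F1) applies.

By (F3), such a selection would be a $C$-colouring of $D$, which does not exist. By Lemma 11, $T_{|V(C)|}(G)$ is therefore not $C$-colourable. It is $D$-colourable, has girth at least $g$, and has the required order. ∎

**Proof of Theorem 2.** *Lower bound.* Let $G$ be uniquely $D$-colourable, with girth at least $g$ and order $n$. All its $D$-colourings are surjective. If $k>\omega$, then $G$ is not $K_\omega$-colourable, so $n>c_\omega g^\omega$ by Theorem 4.

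If $k=\omega$, then $D=K_\omega$ with $\omega\ge2$. Suppose that $g\ge4/c_\omega$ and $n\le c_\omega g^\omega/2$. Give two vertices singleton lists and all other vertices full lists. The sum in Theorem 4 is at most $2/g+ng^{-\omega}\le c_\omega$. So the two vertices have equal colours in one $D$-colouring and different colours in another. This contradicts uniqueness.

*Upper bounds.* We first construct a $D$-digraph $G$ with one spaced frame that is pure under every coherent $D$-colouring.

If the cliques of size $\omega$ cover $V(D)$, Lemma 8 and (F3) give such a $G$ of order $O(g^\omega)$.

In general, apply Lemma 8 to all inclusion-maximal cliques of $D$. Add a disjoint copy of the digraph from Lemma 7(a), or from Lemma 7(b) with $j=\omega$ if $\omega\le2$. The resulting $G$ has order $O(g^{\max(k-1,\omega)})$, and order $O(g^\omega)$ if $\omega\le2$.

A coherent $D$-colouring of this $G$ has a good selection $f$. By (F3), and since $D$ is a core, $f$ is an automorphism. For a maximal clique $K$, the set $\bigcup_{u\in K}\Phi_u$ is a clique containing the maximal clique $f(K)$. So it equals $f(K)$ and has size $|K|$. The maximal cliques cover $V(D)$, so the frame is pure by Lemma 8.

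Now apply Lemma 10 to $T_k(G)$ and the $k^2+1$ copies of this frame. This adds $O(g^2)$ vertices if $\omega\ge2$ and $O(g)$ vertices if $\omega=1$. By Lemma 11, every $D$-colouring of the result makes one of these frames pure. By Lemma 10, it then equals $f\circ\psi$ for an automorphism $f$. The result is therefore uniquely $D$-colourable, and it has the required girth and order. ∎

**Proof of Theorem 1.** If $k=1$, take $D^*=D$. Otherwise let $G$ be the disjoint union of the digraphs in Lemmas 7(a) and 9. Obtain $D^*$ by applying Lemma 10 to $T_m(G)$ and all copies of the frames from Lemma 9. Its girth is at least $g$. Its order is
$$(km+1)\big(O(g^k)+O(g^{k-2})\cdot O(g^2)\big)\le A_k\,m\,g^k.$$

If $D$ is $C$-colourable, then so is $D^*$, by composition. Conversely, let $\varphi$ be a $C$-colouring of $D^*$, where $|V(C)|\le m$. By Lemma 11, it is coherent on some copy of $G$. Lemma 7(a) and (F3) give a $C$-colouring of $D$. This proves the first assertion.

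If $C$ is also $D$-pointed, (F3) shows that $\varphi$ is rigid on the part of that copy supplied by Lemma 9. Hence one of its frames is pure, and Lemma 10 gives $\varphi=f\circ\psi$. The map $f$ is unique because $\psi$ is surjective.

Finally, for $D=K_k$ and $m\ge k\ge2$, the second assertion makes $D^*$ uniquely $K_k$-colourable. By Theorem 2, its order must be $\Omega(g^k)$. ∎

## 5. A remaining question

Theorem 2 does not determine the exponent for cores with $\omega\ge3$ that have a vertex in no maximum clique. For these it shows only that $u(D,g)$ lies between constant multiples of $g^\omega$ and $g^{|V(D)|-1}$. Is $u(D,g)=\Theta(g^{\omega(D)})$ for every core with at least two vertices?
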